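\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\smallmat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Xa}{\mathcal X^{\ast}}
\newcommand{\Tate}{\mathrm T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HT}{\mathrm{HT}}

\title[Cusps at infinite level via the Kummer tower]{Cusps of modular curves at infinite level\\ via the Kummer tower}
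\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Heuer's description of the perfectoid modular curve near a cusp, including the anticanonical tower and the Hodge--Tate period map. All parts of the theorem follow from one identity, which says that the monodromy of the Tate curve is unipotent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The neighbourhood of a cusp at infinite level}\label{s:intro}
Fix a prime $p$ and a perfectoid field $K$ over $\Q_p$ with a compatible system $(\zeta_{p^n})_n$ of primitive $p^n$-th roots of unity. Let $\Gamma^p$ be a rigidifying tame level containing $\Gamma(N)$, where $N\geq 3$ and $p\nmid N$. We write $\Xa$ for the adic space attached to the compactified modular curve of this level over $K$.

We work in the setting of \cite{Heuer}. Thus a cusp $x$ of $\Xa$ comes with a finite extension $L=L_x$ of $K$, a divisor $e=e_x$ of $N$, and an open immersion
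\[\D\hookrightarrow \Xa\]
of the open unit disc over $L$ with coordinate $q$. The origin goes to $x$, and on the punctured disc the universal elliptic curve is the Tate curve $\Tate(q^e)$. Let $\D_n\to \D$ be the open unit disc over $L$ with coordinate $q^{1/p^n}$, and let $\D_\infty$ be the perfectoid open unit disc with coordinates $(q^{1/p^n})_n$. We let $h\in\Z_p$ act on this Kummer tower by
\[q^{1/p^n}\mapsto \zeta_{p^n}^{h/e}q^{1/p^n},\]
and write $t\mapsto t\cdot h$ for the action on points. Put
\[G=\GL_2(\Z_p),\qquad B=\Gamma_0(p^\infty)=\{\smallmat{\ast}{\ast}{0}{\ast}\}\subseteq G,\qquad u(h)=\smallmat{1}{0}{h}{1}.\]

Let $0\leq\epsilon<\frac12$ with $|p|^\epsilon\in|K|$. As usual, $(\epsilon)$ denotes the locus where the Hasse invariant has absolute value at least $|p|^\epsilon$, and a subscript $a$ denotes its anticanonical part. The following theorem describes Scholze's perfectoid modular curves \cite{torsion} above $\D$.

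\begin{Theorem}[{Heuer \cite[Thm.~1.1]{Heuer}}]\label{t:main}
For each cusp $x$ of $\Xa$, the following hold.
\begin{enumerate}
\item The anticanonical tower sits in a diagram of Cartesian squares
\[
\begin{tikzcd}[column sep=0.6cm]
\underline{B}\times \D_\infty \arrow[d,hook]\arrow[r] & \underline{\Z_p^\times}\times \D_\infty \arrow[d,hook]\arrow[r] & \D_\infty \arrow[d,hook]\arrow[r] & \D\arrow[d,hook]\\
\Xa_{\Gamma(p^\infty)}(\epsilon)_a \arrow[r] & \Xa_{\Gamma_1(p^\infty)}(\epsilon)_a \arrow[r] & \Xa_{\Gamma_0(p^\infty)}(\epsilon)_a \arrow[r] & \Xa(\epsilon).
\end{tikzcd}
\]
The vertical maps are open immersions. The first map in the top row is given by $\smallmat{a}{b}{0}{d}\mapsto d$, and the other two are the projections.
\item The quotient of $\underline G\times\D_\infty$ by the $\Z_p$-action $(\gamma,t)\cdot h=(\gamma u(h),t\cdot h)$ is a perfectoid space, and it sits in a Cartesian square
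\[
\begin{tikzcd}
(\underline G\times \D_\infty)/\Z_p \arrow[d,hook]\arrow[r] & \D\arrow[d,hook]\\
\Xa_{\Gamma(p^\infty)} \arrow[r] & \Xa.
\end{tikzcd}
\]
The left map is an open immersion, and it is equivariant when $G$ acts on the first factor by left multiplication.
\item On this open subspace, the Hodge--Tate period map $\pi_{\HT}$ is the morphism
\[(\underline G\times \D_\infty)/\Z_p\to \underline{\P^1(\Z_p)}\to\P^1,\qquad \big(\smallmat{a}{b}{c}{d},t\big)\mapsto (b:d).\]
\end{enumerate}
\end{Theorem}

The theorem underlies the $q$-expansion principles of \cite{Heuer}, and it is quoted from there in Qiu's computation of the Fontaine operator \cite{Qiu}. The purpose of this note is to give a simpler proof.

\subsection{The method}
The proof in \cite[\S\S2--3]{Heuer} begins with (1) and climbs through the levels $\Gamma_0$, $\Gamma_1$ and $\Gamma$, first at finite and then at infinite level. To reach (2), it computes the action of $\Gamma_0(p)$ on the resulting charts, cuts out an auxiliary open subspace of the ordinary locus, and glues translates of it.

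We start instead with the whole curve of full level. The basis $(q^{e/p^n},\zeta_{p^n})$ of $\Tate(q^e)[p^n]$ defines a morphism $\sigma_n\colon\D_n\to\Xa_{\Gamma(p^n)}$, and this satisfies
\begin{equation}\label{eq:key}\tag{$\ast$}
u(h)\,\sigma_n(t\cdot h)=\sigma_n(t)\qquad\text{for all }h\in\Z_p.
\end{equation}
In \S\ref{s:finite} we deduce that the preimage of $\D$ is a disjoint union of translates of $\D_n$, indexed by coset representatives for the subgroup of the $u(h)$. The representatives can be chosen compatibly in $n$, so in \S\ref{s:infinite} we only have to take a limit of products. The map in (2) is then $(\gamma,t)\mapsto\gamma\sigma(t)$ with $\sigma=\varprojlim\sigma_n$. It is equivariant by definition, so no action has to be computed and no translates have to be glued. Part (1) is obtained by keeping the upper triangular representatives. For (3), the connected space $\D_\infty$ is sent to a single point of $\P^1(\Q_p)$, and \eqref{eq:key} forces this to be the fixed point of $u(1)$.

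\begin{Remark}
The maps $\sigma_n$, their use to trivialise the upper triangular torsor over the anticanonical locus, and the computation behind \eqref{eq:key} all occur in \cite[\S2]{Heuer}. Describing cusps by normalising in the level structures of the Tate curve is classical \cite[Thms.~8.11.10, 10.9.1]{KM}, and Prop.~\ref{p:finite} is an analytic form of that description. Rodr\'iguez Camargo \cite[\S1]{RC} uses the integral form in the tower of full levels. As Heuer points out, part (2) can also be extracted from the work of Pilloni--Stroh on toroidal compactifications of Siegel varieties \cite[Prop.~A.14]{PS}. For unitary groups, Caraiani--Scholze \cite{CS} describe $\pi_{\HT}$ on toroidal boundary charts. We use none of these descriptions of the boundary with level at $p$. Our contribution is the direct route from \eqref{eq:key} to all three parts of the theorem.
\end{Remark}

\section{Cusps at finite level}\label{s:finite}

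\subsection{Recollections on modular curves}\label{s:recollections}
Let $n\geq1$. For a subset of $G$, a subscript $n$ denotes its image in $G_n=\GL_2(\Z/p^n\Z)$. For a space $Y$ over $\D$, we write $\mathring Y$ for the locus $q\neq 0$. We need the following standard facts, for which see \cite[Ch.~3, 7, 8]{KM} and \cite{Katz}.

\begin{itemize}
\item[(a)] The curve $\Xa_{\Gamma(p^n)}$ is smooth over $K$ and finite over $\Xa$, and $G_n$ acts on it over $\Xa$. Away from the cusps it is the \'etale $G_n$-torsor of bases $(P,Q)$ of $E[p^n]$, where $E$ is the universal elliptic curve. The transition maps are $(P,Q)\mapsto(pP,pQ)$. We normalise the left action as in \cite{Heuer}:
\[\smallmat{a}{b}{c}{d}(P,Q)=(dP-cQ,\,-bP+aQ).\]
\item[(b)] The curves $\Xa_{\Gamma_1(p^n)}$ and $\Xa_{\Gamma_0(p^n)}$, which remember $P$ and $\langle P\rangle$, are the quotients of $\Xa_{\Gamma(p^n)}$ by $\{\smallmat{\ast}{\ast}{0}{1}\}$ and by $B_n$, respectively.
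\item[(c)] The anticanonical locus is open and closed in $\Xa_{\Gamma_0(p)}(\epsilon)$. A point other than a cusp belongs to it if and only if its subgroup of order $p$ is not the canonical one. At higher level, the anticanonical locus is defined by pullback.
\item[(d)] The $p^n$-torsion of $\Tate(q^e)=\mathbb G_m/q^{e\Z}$ over $\mathring\D_n$ has the basis $(q^{e/p^n},\zeta_{p^n})$. The Tate curve has Hasse invariant $1$, so that $\D\subseteq\Xa(0)$, and its canonical subgroup is $\mu_p$.
\end{itemize}

\begin{Remark}
The chart $\D\hookrightarrow\Xa$ at tame level is the generic fibre of the formal completion along the cusp, see \cite[\S8.11]{KM} and \cite[Thms.~3.2.6, 3.2.8]{Conrad}. Here, as in \cite{Heuer}, it is part of the data in terms of which Thm.~\ref{t:main} is stated. This convention leaves aside cusps at which $E$ is only a twist of $\Tate(q^e)$, such as the irregular cusp of $\Gamma_1(4)$, where there is no such chart. No twists occur for $\Gamma^p=\Gamma(N)$.
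\end{Remark}

\subsection{Extending over the origin}
The following form of Riemann's theorem on removable singularities is all that we need at the cusp itself.

\begin{Lemma}\label{l:extension}
Let $Y$ and $Y'$ be smooth rigid curves over $K$ that are finite over $\D$. Then every morphism $\mathring Y\to\mathring Y'$ over $\mathring\D$ extends uniquely to a morphism $Y\to Y'$ over $\D$. In particular, isomorphisms extend to isomorphisms.
\end{Lemma}
\begin{proof}
We may replace $\D$ by the closed disc $|q|\leq|p|$, so that $Y$ and $Y'$ are affinoid. The given morphism is then a homomorphism $\O(Y')\to\O(\mathring Y)$, whose image consists of bounded functions. It suffices to show that a bounded function on $\mathring Y$ extends uniquely to $Y$. The complement of $\mathring Y$ consists of finitely many classical points. By smoothness, each is the centre of a disc in $Y$, defined over its residue field. A Laurent series that converges and is bounded on a punctured disc has no terms of negative degree, which proves the claim. For the last sentence, extend the inverse as well and use uniqueness.
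\end{proof}

Let $\Y_n\subseteq\Xa_{\Gamma(p^n)}$ be the preimage of $\D$. The basis $(P,Q)=(q^{e/p^n},\zeta_{p^n})$ defines a morphism $\mathring\D_n\to\mathring\Y_n$, which by the lemma extends to
\[\sigma_n\colon\D_n\to\Y_n.\]
Replacing $t$ by $t\cdot h$ multiplies $q^{e/p^n}$ by $\zeta_{p^n}^h$, so it turns $(P,Q)$ into $(P+hQ,Q)$. By (a), the matrix $u(h)$ takes this back to $(P,Q)$. This proves \eqref{eq:key} on $\mathring\D_n$, and hence on $\D_n$ by the uniqueness in the lemma. For the same reason the $\sigma_n$ are compatible for varying $n$, since the bases are.

\subsection{The preimage of the Tate disc}
Consider the closed subset
\[S=B\sqcup\big\{\smallmat{0}{b}{c}{d}\in G\ \big|\ d\in p\Z_p\big\}=\textstyle\varprojlim_n S_n\]
of $G$.

\begin{Lemma}\label{l:cosets}
The map $(s,h)\mapsto su(h)$ is a homeomorphism $S\times\Z_p\to G$, and a bijection $S_n\times\Z/p^n\Z\to G_n$ for each $n\geq 1$.
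\end{Lemma}
\begin{proof}
We have $\smallmat{a}{b}{c}{d}u(-h)=\smallmat{a-bh}{b}{c-dh}{d}$. If $d$ is a unit, this lies in $S$ exactly for $h=c/d$. Otherwise $b$ is a unit, and it lies in $S$ exactly for $h=a/b$. These formulas give a continuous inverse, and they are equally valid modulo $p^n$.
\end{proof}

\begin{Proposition}\label{p:finite}
The morphisms
\[\varphi_n\colon\underline{S_n}\times\D_n\to\Y_n,\qquad (s,t)\mapsto s\,\sigma_n(t),\]
are isomorphisms over $\D$, compatible for varying $n$.
\end{Proposition}
\begin{proof}
They are compatible because the $\sigma_n$ are. By Lemma~\ref{l:extension} we may work over $\mathring\D$. There both sides are finite \'etale, so it suffices to show that $\varphi_n$ is bijective on each geometric fibre.

Choose a point $t$ in the fibre of $\D_n$. As $p\nmid e$, the points $t\cdot h$ for $h\in\Z/p^n\Z$ run once through this fibre. By (a), the points $\gamma\sigma_n(t)$ for $\gamma\in G_n$ run once through the fibre of $\Y_n$. Now \eqref{eq:key} gives
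\[\varphi_n(s,t\cdot h)=su(-h)\,\sigma_n(t),\]
so bijectivity is Lemma~\ref{l:cosets}.
\end{proof}

\begin{Corollary}\label{c:anticanonical}
Compatibly for varying $n$, the preimage of $\D$ in the tower
\[\Xa_{\Gamma(p^n)}(\epsilon)_a\to\Xa_{\Gamma_1(p^n)}(\epsilon)_a\to\Xa_{\Gamma_0(p^n)}(\epsilon)_a\to\Xa(\epsilon)\]
is identified via $\varphi_n$ with
\[\underline{B_n}\times\D_n\xrightarrow{\smallmat{a}{b}{0}{d}\mapsto d}\underline{(\Z/p^n\Z)^\times}\times\D_n\to\D_n\to\D.\]
\end{Corollary}
\begin{proof}
Let $s=\smallmat{a}{b}{c}{d}\in S_n$. On $\{s\}\times\mathring\D_n$, the subgroup of order $p$ is generated by $q^{ed/p}\zeta_p^{-c}$. It differs from $\mu_p$ if and only if $d$ is a unit, that is, $s\in B_n$. Since $\D_n$ is connected, (c) and (d) show that the anticanonical part of $\Y_n$ is $\underline{B_n}\times\D_n$. By the definition of $\varphi_n$, the group $B_n$ acts on this by left multiplication on the first factor. It remains to take the quotients in (b), noting that $\{\smallmat{\ast}{\ast}{0}{1}\}$ is the kernel of the surjection $d\colon B_n\to(\Z/p^n\Z)^\times$.
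\end{proof}

\section{Cusps at infinite level}\label{s:infinite}

\subsection{Recollections on perfectoid modular curves}
From \cite{torsion} we take the existence of the objects that occur in Thm.~\ref{t:main} and two basic properties of $\pi_{\HT}$. The original proof uses these too. As in \cite{Heuer}, the Weil pairing of a basis is not fixed.

\begin{Theorem}[{\cite[Thm.~III.1.2, \S III.2, Lemma~III.3.19]{torsion}}]\label{t:Scholze}
\leavevmode
\begin{enumerate}
\item The towers $\Xa_{\Gamma(p^n)}$, $\Xa_{\Gamma(p^n)}(\epsilon)_a$, $\Xa_{\Gamma_1(p^n)}(\epsilon)_a$ and $\Xa_{\Gamma_0(p^n)}(\epsilon)_a$ have perfectoid tilde-limits, denoted by putting $n=\infty$.
\item The morphism $\pi_{\HT}\colon\Xa_{\Gamma(p^\infty)}\to\P^1$ is $G$-equivariant for the action
\[\smallmat{a}{b}{c}{d}(y:z)=(ay+bz:cy+dz),\]
and it sends the points of $\Xa_{\Gamma(p^\infty)}(0)$ into $\P^1(\Q_p)$.
\end{enumerate}
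\end{Theorem}

A perfectoid tilde-limit $Z\sim\varprojlim Z_n$ satisfies
\begin{equation}\label{eq:limit}
Z(T)=\textstyle\varprojlim_n Z_n(T)
\end{equation}
for every perfectoid space $T$ over $K$ \cite[Prop.~2.4.5]{SW}. The same formula holds for $\D_\infty$ and the $\D_n$: an element of either side is a map $T\to\D$ with a compatible system of $p$-power roots of $q$ in $\O(T)$. It also holds for the space $\underline M$ attached to a profinite set $M=\varprojlim M_n$, because $\underline M(T)$ is the set of continuous maps $|T|\to M$.

\subsection{Passage to the limit}

\begin{proof}[Proof of Thm.~\ref{t:main}.(1) and (2)]
The preimages of $\D$ in the four spaces of Thm.~\ref{t:Scholze}.(1) are open, hence perfectoid. By \eqref{eq:limit}, their $T$-points are the limits of the $T$-points of the preimages at finite level. By Yoneda's lemma we can therefore pass to the limit in Cor.~\ref{c:anticanonical} and in Prop.~\ref{p:finite}.

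The corollary identifies the top row in (1) with the preimage of $\D$ in the bottom row. This proves (1).

For (2), let $\Y_\infty\subseteq\Xa_{\Gamma(p^\infty)}$ be the preimage of $\D$, and let $\sigma=\varprojlim\sigma_n\colon\D_\infty\to\Y_\infty$, which again satisfies \eqref{eq:key}. The morphism
\[\varphi\colon\underline G\times\D_\infty\to\Y_\infty,\qquad(\gamma,t)\mapsto\gamma\,\sigma(t),\]
over $\D$ is $G$-equivariant by definition and $\Z_p$-invariant by \eqref{eq:key}. By the proposition, its restriction to $\underline S\times\D_\infty$ is an isomorphism. On the other hand, Lemma~\ref{l:cosets} shows that the action map
\[(\underline S\times\D_\infty)\times\underline{\Z_p}\to\underline G\times\D_\infty,\qquad(s,t,h)\mapsto(su(h),t\cdot h),\]
is an isomorphism. Hence the quotient $(\underline G\times\D_\infty)/\Z_p$, formed in sheaves on perfectoid spaces over $K$, is represented by $\underline S\times\D_\infty$, and $\varphi$ identifies it with $\Y_\infty$.
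\end{proof}

The entry $d$ of $\gamma$ is invariant under the $\Z_p$-action. So we also recover the refinement from \cite{Heuer} that the anticanonical and canonical parts of $(\underline G\times\D_\infty)/\Z_p$ are given by $d\in\Z_p^\times$ and $d\in p\Z_p$, respectively.

\subsection{The Hodge--Tate period map}

\begin{proof}[Proof of Thm.~\ref{t:main}.(3)]
The space $\D_\infty$ is an increasing union of closed perfectoid discs. After rescaling $q$, each has ring of functions $A=L\langle\tau^{1/p^\infty}\rangle$. The Gauss norm on $A$ is multiplicative, so $A$ is a domain and the norm defines a point of the disc. Thus $\D_\infty$ is connected, and a function on it that vanishes at every point is zero.

Let $f=\pi_{\HT}\circ\sigma\colon\D_\infty\to\P^1$. As $\D\subseteq\Xa(0)$, its image lies in the totally disconnected subset $\P^1(\Q_p)$ of $|\P^1|$, and is therefore a single point. By \eqref{eq:key} and equivariance,
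\begin{equation}\label{eq:f}
u(1)f(t\cdot 1)=f(t).
\end{equation}
So this point is fixed by $u(1)\colon(y:z)\mapsto(y:y+z)$, and must be $(0:1)$. The function $f^\ast(y/z)$ then vanishes at every point and hence is zero. In other words, $f$ is the constant morphism $(0:1)$. Using equivariance again, we find for $\gamma=\smallmat{a}{b}{c}{d}\in G$ that
\[\pi_{\HT}(\varphi(\gamma,t))=\gamma f(t)=\gamma\,(0:1)=(b:d).\]
This is an identity of morphisms on $\underline G\times\D_\infty$, since the fibres $\{\gamma\}\times\D_\infty$ contain all points and functions are determined by their restrictions to these fibres.
\end{proof}

\begin{Remark}
Even the fact about the ordinary locus in Thm.~\ref{t:Scholze}.(2) can be avoided, because \eqref{eq:f} alone forces $f=(0:1)$. The argument is in the style of Tate's normalised traces. Restrict $f$ to a closed disc with ring of functions $A$ as above. Line bundles on this disc are the same as invertible $A$-modules \cite[Thm.~2.7.7]{KL}, so $f$ is a point of $\P^1(A)\subseteq\P^1(\operatorname{Frac}A)$. Suppose that $f=(1:z)$. Then \eqref{eq:f} reads $z-\rho(z)=1$, where $\rho$ is the isometry induced by $1\in\Z_p$. Approximating $z$ in the Gauss norm, we find $n$ and $w\in L(\tau^{1/p^n})$ with $|w-\rho(w)-1|<1$. But the $\tau^{i/p^n}$ for $0\leq i<p^n$ form an orthonormal basis of $L(\tau^{1/p^n})$ over $L(\tau)$ consisting of eigenvectors of $\rho$. The coefficient of $\tau^0$ in $w-\rho(w)-1$ is therefore $-1$, a contradiction.
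\end{Remark}

\end{document}
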